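# Fully Abstract Semantics for a Process Algebra with Time-Outs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every compositional semantics of standard process algebra that abstracts from inert hidden steps, this paper characterises the coarsest precongruence on processes with time-outs that respects it. One explicit environment serves for all these semantics. For the usual divergence-blind equivalences the result is a full congruence for guarded recursion, and timed contexts distinguish no more than untimed ones. The characterisation extends to probabilistic processes and, for weak bisimilarity, to interactive Markov chains. On finite systems with time-outs, strong, branching and weak bisimilarity become coNP-complete, whereas similarity and coupled similarity remain decidable in polynomial time.

## 1 Introduction

Van Glabbeek [vG21] added time-outs to untimed process algebra by means of one hidden action $\mathrm t$, which can occur only when nothing else can. Whether that is the case depends on the environment, so the familiar semantic equivalences cannot be adopted as they stand. Treating $\mathrm t$ as $\tau$ ignores its low priority. Treating it as a visible action separates $a.P+\mathrm t.(\tau.R+a.S)$ from $a.P+\mathrm t.\tau.R$, although no environment ever reaches the summand $a.S$.

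Each semantics of standard process algebra therefore raises a question. When may a component $P$ be replaced by $Q$, in any system with time-outs, without this semantics noticing a change in the complete system? A relation that answers the question exactly is called *fully abstract*.

So far the semantics have been treated one at a time. For traces the answer is failure trace equivalence [vG21]. The paper [vG23], from which I start, introduced strong reactive bisimilarity, and Reghem & van Glabbeek [RG24] introduced a branching variant. Both relations were shown to be congruences and were axiomatised. To my knowledge their full abstraction and their complexity have not been determined. Weak bisimilarity, coupled similarity, probabilities and the connection with timed process algebra are named in [vG23] as further directions.

Here I answer the question for the whole weak linear time – branching time spectrum [vG93] at once. There is an explicit operation $\vartheta$, turning a process with time-outs into one without, such that for *every* precongruence $\sqsubseteq$ that contains divergence-preserving branching bisimilarity,
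$$\vartheta(P)\sqsubseteq\vartheta(Q)$$
is the fully abstract counterpart of $\sqsubseteq$. As usual, the choice operator needs a root condition. In general, contexts may use low-priority visible actions, such as clock ticks. For semantics that ignore divergence, and for divergence-preserving branching bisimilarity, time-outs alone suffice.

The resulting relations differ sharply in cost. On finite systems, strong reactive bisimilarity and the counterparts of branching and weak bisimilarity are coNP-complete. The counterparts of weak and coupled similarity are decidable in polynomial time. This reverses the usual experience that simulation is harder than bisimulation [KM02]. Of the three abstract equivalences suggested in [vG23], only coupled similarity stays tractable, unless P = NP.

The operation $\vartheta$ is a variant of the one by which Pohlmann [Po21] reduced strong reactive bisimilarity to strong bisimilarity. It was adapted in [RG24], where its target is a new bisimilarity that treats $\mathrm t$ specially. My contribution is that *every context factors through* $\vartheta$, with all time-outs hidden and regardless of the semantics. The proof views contexts as transducers, an idea of Larsen & Xinxin [LX91]. Single contexts that expose a given equivalence occur also in Fournet & Gonthier [FG05], for asynchronous calculi, and in Mestel & Roscoe [MR20], for linear-time models of CSP.

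Section 2 fixes the setting and Section 3 proves the main theorem. Section 4 deals with recursion. Section 5 shows that strong reactive bisimilarity is fully abstract, and that the branching variant of [RG24] is not when time-outs are unobservable. Section 6 contains the complexity results. Section 7 treats probabilistic processes and interactive Markov chains, for which the fully abstract equivalence turns out to be strictly coarser than Hermanns' weak bisimilarity [He02].

## 2 Processes, closed systems and semantics

Visible actions are either *urgent* or *lazy*, and both kinds are in unlimited supply. There are two hidden actions: $\tau$, which is urgent, and $\mathrm t$, which is lazy. A *process* is a state of a labelled transition system (LTS) over these actions. Let $\mathcal I(P)$ be the set of urgent labels of transitions leaving $P$. A process $P$ is *stable* if $\tau\notin\mathcal I(P)$, and *idle in* $X$ if $\mathcal I(P)\cap(X\cup\{\tau\})=\emptyset$.

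I use the following operators.

- $0$ has no transitions, and $\alpha.P$ has the single transition $\alpha.P\xrightarrow{\alpha}P$.
- $P+Q$ has the transitions of $P$ and those of $Q$.
- In $P\|_SQ$ the components perform the visible actions in $S$ jointly, and all other actions separately.
- $\tau_I(P)$ relabels the urgent actions in $I$ as $\tau$ and the lazy ones as $\mathrm t$.
- $\mathcal R(P)$ relabels a visible action $a$ as any $b$ with $(a,b)\in\mathcal R$, and keeps $\tau$ and $\mathrm t$. Here $\mathcal R$ relates only actions of the same kind.

A process or term is *untimed* if it involves no lazy visible actions. The untimed operators are those of the language $\mathrm{CCSP_t}$ [vG21, vG23]. Lazy visible actions model delays, clock ticks, or low-priority communication in the style of [CH90]. Terms may contain arbitrary processes as constants.

Write $\bar{\mathrm t}=\tau$, and $\bar\alpha=\alpha$ for $\alpha\neq\mathrm t$.

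**Definition 1** The *closed system* $\Theta(P)$ has a transition $\Theta(P)\xrightarrow{\bar\alpha}\Theta(P')$ whenever $P\xrightarrow{\alpha}P'$ and either $\alpha$ is urgent or $\mathcal I(P)=\emptyset$.

This is the behaviour of $P$ when no further component can block it. It is a *plain* process: it has no $\mathrm t$-transitions, and all its visible actions are from now on regarded as urgent.

For plain processes let $\Rightarrow$ be the reflexive and transitive closure of $\xrightarrow{\tau}$. Let $s\xrightarrow{(\alpha)}s'$ mean that $s\xrightarrow{\alpha}s'$, or that $\alpha=\tau$ and $s=s'$. A relation $\mathcal B$ is a *weak simulation* if $s\mathrel{\mathcal B}z$ and $s\xrightarrow{\alpha}s'$ imply $z\Rightarrow z_1\xrightarrow{(\alpha)}z_2\Rightarrow z'$ with $s'\mathrel{\mathcal B}z'$. A weak simulation is

- a *coupled simulation* [vG17] if $s\mathrel{\mathcal B}z$ also implies $z\Rightarrow z''$ with $z''\mathrel{\mathcal B}s$;
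- a *weak bisimulation* if it is symmetric;
- a *branching bisimulation* [GW96] if it is symmetric and one can always take $s\mathrel{\mathcal B}z_1$ and $z_2=z'$.

A branching bisimulation is *divergence-preserving* if, for $s\mathrel{\mathcal B}z$, each infinite $\tau$-path from $s$ is matched by one from $z$, all of whose states are related to states of the former. Strong bisimilarity is denoted $\sim$.

**Definition 2** A *collapse* is a map $f$ between the states of two plain LTSs, together with a set of $\tau$-transitions of the first, called *inert*, such that

- $f(s)=f(s')$ for each inert $s\xrightarrow{\tau}s'$, and $f(s)\xrightarrow{\alpha}f(s')$ for each other transition $s\xrightarrow{\alpha}s'$;
- if $f(s)\xrightarrow{\alpha}z$, then inert transitions lead from $s$ to a state with a non-inert $\alpha$-transition to some $s'$ with $f(s')=z$.

It is *terminating* if there is no infinite path of inert transitions.

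The symmetric closure of a collapse is a branching bisimulation. It is divergence-preserving if the collapse is terminating.

**Definition 3** A *semantics* is a preorder $\sqsubseteq$ on plain processes that is preserved by visible prefixing, $\|_S$, $\tau_I$ and $\mathcal R$, and that identifies $s$ with $f(s)$ for every terminating collapse $f$. It is *divergence-blind* if it does so for every collapse.

Weak trace inclusion, weak and coupled similarity, and weak, delay, $\eta$- and branching bisimilarity are divergence-blind semantics. Stable failures refinement and divergence-preserving branching bisimilarity are semantics too. Every semantics contains $\sim$, since the quotient map is a collapse without inert transitions.

A *context* is a term, built with the operators above, that has exactly one hole. It is *choice-free* if the hole does not lie within an argument of $+$.

**Definition 4** Let $P\sqsubseteq^{rc}Q$ if $\Theta(C[P])\sqsubseteq\Theta(C[Q])$ for all contexts $C$. Let $P\sqsubseteq^{r}Q$ if this holds for all choice-free contexts.

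Thus $\sqsubseteq^{rc}$ is the coarsest precongruence that respects $\sqsubseteq$ on closed systems, and $\sqsubseteq^r$ is the coarsest one for the operators other than $+$.

## 3 One environment suffices

Fix sets $A$ of urgent and $L$ of lazy visible actions, containing all visible actions of the processes to be compared. Take fresh actions $\delta$ and $\varepsilon_X$ for $X\subseteq A$.

**Definition 5** The plain processes $\vartheta(p)$ and $\vartheta_X(p)$, for $X\subseteq A$, have the following transitions.
$$\begin{array}{ll}
\vartheta(p)\xrightarrow{\alpha}\vartheta(p') & \text{if } p\xrightarrow{\alpha}p' \text{ and } \alpha\in A\cup\{\tau\}\\
\vartheta(p)\xrightarrow{\varepsilon_X}\vartheta_X(p) & \\
\vartheta_X(p)\xrightarrow{a}\vartheta(p') & \text{if } p\xrightarrow{a}p' \text{ and } a\in X\\
\vartheta_X(p)\xrightarrow{\tau}\vartheta_X(p') & \text{if } p\xrightarrow{\tau}p', \text{ or if } p \text{ is idle in } X \text{ and } p\xrightarrow{\mathrm t}p'\\
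\vartheta_X(p)\xrightarrow{\delta}\vartheta(p) & \text{if } p \text{ is idle in } X\\
\vartheta_X(p)\xrightarrow{\ell}\vartheta(p') & \text{if } p \text{ is idle in } X,\ p\xrightarrow{\ell}p' \text{ and } \ell\in L
\end{array}$$
The states $\vartheta(p)$ form the *free layer*. The states $\vartheta_X(p)$ are *locked*, and form *layer* $X$.

With $\varepsilon_X$ the environment starts waiting for an action in $X$, and with $\delta$ it gives up waiting.

Let $P^+=P+c.0+k.0$, where $c$ is a fresh urgent action and $k$ a fresh lazy one. In forming $\vartheta(P^+)$ they are added to $A$ and $L$.

**Theorem 6** Let $\sqsubseteq$ be a semantics.

(a) $P\sqsubseteq^rQ$ iff $\vartheta(P)\sqsubseteq\vartheta(Q)$.

(b) $P\sqsubseteq^{rc}Q$ iff $\vartheta(P^+)\sqsubseteq\vartheta(Q^+)$.

(c) If $\sqsubseteq$ is divergence-blind and $P,Q$ are untimed, then (a) and (b) remain true when Definition 4 admits only untimed contexts.

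The difficulty is that $\Theta$ need not preserve $\sqsubseteq$. I will move the context from the inside of $\Theta$ to the outside of $\vartheta$, where only standard operators are needed.

### 3.1 Transducers

A *transducer* $K$ is a state of an LTS with labels $(u,\beta)$, where $u$ is a visible action or the symbol $-$, and $\beta$ is a visible action or $\tau$. For a plain process $z$, define $K\otimes z$ by
$$\frac{K\xrightarrow{(-,\beta)}K'}{K\otimes z\xrightarrow{\beta}K'\otimes z}\qquad
\frac{K\xrightarrow{(u,\beta)}K'\quad z\xrightarrow{u}z'}{K\otimes z\xrightarrow{\beta}K'\otimes z'}\qquad
\frac{z\xrightarrow{\tau}z'}{K\otimes z\xrightarrow{\tau}K\otimes z'}$$

**Lemma 1** Every semantics is preserved by $K\otimes\_$.

**Proof:** Regard the labels of $K$ as visible actions. Let $S$ consist of those with $u\neq-$, and $I$ of those with $\beta=\tau$. Let $\mathcal R_1$ rename $u$ into every $(u,\beta)\in S$, and let $\mathcal R_2$ rename each $(u,\beta)\notin I$ into $\beta$. Then $K\otimes z$ is isomorphic to $\mathcal R_2(\tau_I(K\|_S\mathcal R_1(z)))$. □

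### 3.2 The moves of a context

Let $C$ be a term with at most one hole. Call it *active* if it has a hole that is not under a prefix. Give the hole a loop labelled $a$ for each $a\in A\cup L$. A transition of $C$ derived with the $a$-loop is an *$a$-move*, and one derived without a loop is an *own move*. The label of an $a$-move is of the same kind as $a$.

If $C$ is not active, the transitions of $C[P]$ are just $C[P]\xrightarrow{\beta}C'[P]$ for the own moves $C\xrightarrow{\beta}C'$.

Let $C$ be active. An own move either *keeps* the hole, which then stays active, or *discards* it by resolving a choice against it. Each move $C\xrightarrow{\beta}C'$ yields an *instruction* $(u,\beta,C')$, with $u$ given by this table.

| move | $\beta$ urgent | $\beta$ lazy |
|---|---|---|
| $a$-move | $a$ | $a$ |
| own, keeping | $-$ | $\delta$ |
| own, discarding | $c$ | $k$ |

Let $X_C$ be the set of all $u\in A\cup\{c\}$ that occur as first component of an instruction of $C$. Call $C$ *calm* if it has no instruction with $u=-$. Let $C^\circ$ result from $C$ by resolving all choices around the hole in its favour.

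I treat two cases together.

- In case (a) all contexts are choice-free, so there are no discarding moves. Put $r=P$ and $C\langle p\rangle=C[p]$.
- In case (b) put $r=P^+$ and $C\langle r\rangle=C[P]$, and put $C\langle p\rangle=C^\circ[p]$ for $p\neq r$. No transition leads back to $r$, as $c$ is fresh.

For a term $C$ without a hole let $C\langle p\rangle=C$.

**Lemma 2** Let $C$ be active and $p$ reachable from $r$. The transitions of $C\langle p\rangle$ are exactly

1. $C\langle p\rangle\xrightarrow{\gamma}C\langle p'\rangle$, for $p\xrightarrow{\gamma}p'$ with $\gamma\in\{\tau,\mathrm t\}$;
2. $C\langle p\rangle\xrightarrow{\beta}C'\langle p\rangle$, for the instructions $(u,\beta,C')$ with $u\in\{-,\delta\}$;
3. $C\langle p\rangle\xrightarrow{\beta}C'\langle p'\rangle$, for the other instructions $(u,\beta,C')$ and $p\xrightarrow{u}p'$.

Hence $\mathcal I(C\langle p\rangle)=\emptyset$ iff $C$ is calm and $p$ is idle in $X_C$.

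**Proof:** Structural induction on $C$ gives two facts.

First, a transition of $C[P]$ arises from an own move, or from an $a$-move combined with $P\xrightarrow{a}P'$, or from a hidden transition $P\xrightarrow{\gamma}P'$. No operator blocks or relabels the latter. It resolves the choices around the hole, and so leads to $C^\circ[P']$.

Second, $C$ and $C^\circ$ have the same $a$-moves, and their targets satisfy $C'=C'^\circ$. The own moves of $C^\circ$ are the moves $C^\circ\xrightarrow{\beta}C'^\circ$ for the keeping moves $C\xrightarrow{\beta}C'$. The only case in which $C$ and $C^\circ$ differ at the top is $C=C_1+R$ or its mirror image. There $C^\circ=C_1^\circ$, and the moves contributed by $R$ are discarding.

The first fact settles case (a). It also settles case (b) for $p=r$, where $c$ and $k$ are available. For $p\ne r$ they are not, and the claim follows by applying the first fact to $C^\circ$ and then using the second. □

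### 3.3 Factorisation

Let $\sigma$ be a fresh visible action.

**Proposition 7** For every context $C$ there is a transducer $K$ such that, for all $P$, a terminating collapse maps $K\otimes\sigma.\vartheta(P^+)$ to $\Theta(C[P])$. If $C$ is choice-free, the same holds with $P$ in place of $P^+$.

**Proof:** The transducer has a state $C^0$ for each term $C$ with at most one hole. It also has a state $C^1$ if $C$ is active, and a state $C^2$ if $C$ is active and calm. Let $C^\sharp$ be $C^1$ if $C$ is active, and $C^0$ otherwise. The transitions are as follows.
$$\begin{array}{lll}
\text{(i)} & C^0\xrightarrow{(-,\bar\beta)}C'^0 & \text{if } C \text{ is not active, } C\xrightarrow{\beta}C', \text{ and } \beta \text{ is urgent or } C \text{ has no urgent move}\\
\text{(ii)} & C^0\xrightarrow{(\sigma,\tau)}C^1 & \text{if } C \text{ is active}\\
\text{(iii)} & C^1\xrightarrow{(u,\beta)}C'^\sharp & \text{for each instruction } (u,\beta,C') \text{ of } C \text{ with } \beta \text{ urgent}\\
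\text{(iv)} & C^1\xrightarrow{(\varepsilon_{X_C},\tau)}C^2 & \text{if } C \text{ is calm}\\
\text{(v)} & C^2\xrightarrow{(u,\bar\beta)}C'^\sharp & \text{for each instruction } (u,\beta,C') \text{ of } C
\end{array}$$
They do not depend on $P$. For the given context take $K=C^0$. Every state reachable from $K\otimes\sigma.\vartheta(r)$ has one of four forms, which I map as follows.
$$\begin{array}{lll}
C^0\otimes\sigma.\vartheta(r)&\mapsto\ \Theta(C[P])\\
C^0\otimes\vartheta(0)&\mapsto\ \Theta(C)&\text{where } C \text{ has no hole}\\
C^1\otimes\vartheta(p)&\mapsto\ \Theta(C\langle p\rangle)\\
C^2\otimes\vartheta_{X_C}(p)&\mapsto\ \Theta(C\langle p\rangle)
\end{array}$$
Declare the transitions due to (ii) and (iv) inert. They preserve the image, and at most two occur in succession.

Consider a state with first component $C^0$. If $C$ is not active, its transitions correspond by (i) to those of its image. If $C$ is active, its only transition is the inert one to $C^1\otimes\vartheta(r)$.

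By Lemma 2, the non-inert transitions of $C^1\otimes\vartheta(p)$ correspond to the urgent transitions of $C\langle p\rangle$. If $C$ is not calm, these are all transitions of the image. If it is calm, an inert transition leads to $C^2\otimes\vartheta_{X_C}(p)$.

That last state also reproduces the urgent transitions of $C\langle p\rangle$, because every urgent $u$ in an instruction belongs to $X_C$. Its remaining transitions stem from time-outs of $p$ and from instructions with $u\in L\cup\{\delta,k\}$. They correspond to the lazy transitions of $C\langle p\rangle$, and by Definition 5 they are present iff $p$ is idle in $X_C$. By Lemma 2, this is exactly when $\Theta$ retains the lazy transitions. So both conditions of Definition 2 hold. □

**Proof of Theorem 6:** Let $\vartheta(P^+)\sqsubseteq\vartheta(Q^+)$. Given a context $C$, take $K$ from Proposition 7. Lemma 1 yields $K\otimes\sigma.\vartheta(P^+)\sqsubseteq K\otimes\sigma.\vartheta(Q^+)$, and hence $\Theta(C[P])\sqsubseteq\Theta(C[Q])$. Direction "if" of (a) follows in the same way.

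For the converse, let the $\varepsilon_X$ be urgent and $\delta$ lazy, and put
$$U=\sum_{a\in A}a.U+\sum_{X\subseteq A}\varepsilon_X.U_X\,,\qquad U_X=\sum_{u\in X\cup L\cup\{\delta\}}u.U\,.$$
The process $U\|_{A\cup L}\,p$ always has an urgent transition, and $U_X\|_{A\cup L}\,p$ has none iff $p$ is idle in $X$. So $\Theta(U\|_{A\cup L}P)$ is isomorphic to $\vartheta(P)$. This proves (a). For (b), add $c$ and $k$ to $A$ and $L$, and use the context $U\|_{A\cup L}([\,\cdot\,]+c.0+k.0)$.

For (c), take $\delta$ and $k$ to be urgent instead. This is immaterial in the plain processes $\vartheta(P)$ and $\vartheta(P^+)$. Keep the equation for $U$ and the synchronisation set, and put
$$U_X=\sum_{a\in X}a.U+\mathrm t.V_X\,,\qquad V_X=\tau.U_X+\delta.U+k.U\,,$$
omitting $k.U$ in case (a). The context is now untimed. Map $\Theta(U\|p)$ to $\vartheta(p)$, and map both $\Theta(U_X\|p)$ and $\Theta(V_X\|p)$ to $\vartheta_X(p)$. Declare the steps between $U_X$ and $V_X$ inert.

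The step to $V_X$ is possible iff $p$ is idle in $X$. The state it reaches supplies the $\delta$- and $k$-transitions of $\vartheta_X(p)$, and its only other transition leads back. The state $\Theta(U_X\|p)$ supplies all remaining transitions. So this map is a collapse, and a divergence-blind semantics identifies the closed system with $\vartheta(P)$ or $\vartheta(P^+)$, respectively. □

For finite $A$, the context used for (c) is a finite-state $\mathrm{CCSP_t}$ context. It is the same for all semantics.

Part (c) also relates time-outs to timed process algebra. A real-time environment is a process whose lazy actions are delays $d>0$, and $\Theta$ then enforces maximal progress. A time-out of $P$ may expire at any moment at which the system idles, and simultaneous expiries are handled one after the other. For divergence-blind semantics, such environments separate no more untimed processes than environments that cannot measure time.

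## 4 Recursion

Now allow terms with variables and with the construct $\langle x|\mathcal S\rangle$. Here $\mathcal S$ is a set of equations $y=\mathcal S_y$, and $\langle x|\mathcal S\rangle$ has the transitions of $\mathcal S_x$ with each $\langle y|\mathcal S\rangle$ substituted for $y$. Throughout this section recursion is *guarded*: in each $\mathcal S_y$, the variables bound by $\mathcal S$ occur only under prefixes.

Consider the formulas $\varphi::=\bigwedge_{i\in I}\varphi_i\mid\neg\varphi\mid\varphi\langle\alpha\rangle\varphi$ on plain processes. Here $s\models\psi\langle\alpha\rangle\chi$ iff $s\Rightarrow s_1\xrightarrow{(\alpha)}s_2$ with $s_1\models\psi$ and $s_2\models\chi$.

**Definition 8** A semantics $\equiv$ is *modal* if it is the logical equivalence induced by a class $\Phi$ of such formulas that is closed under subformulas.

By the usual modal characterisations (see [vG93]), weak trace equivalence, weak simulation equivalence, and weak and branching bisimilarity are modal. So is coupled simulation equivalence. Its formulas are generated by conjunction, $\top\langle\alpha\rangle\varphi$ and $\top\langle\tau\rangle\bigwedge_i\neg\varphi_i$, and closing under subformulas adds only Boolean combinations.

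**Theorem 9** If $\equiv$ is modal, then $\equiv^{rc}$ is a full congruence for guarded recursion:

(a) if $\vec P\equiv^{rc}\vec Q$ componentwise, then $G[\vec P]\equiv^{rc}G[\vec Q]$ for every term $G$;

(b) if $\mathcal S$ and $\mathcal S'$ bind the same variables, have no other free variables, and satisfy $\mathcal S_y\equiv^{rc}\mathcal S'_y$ for all $y$ under all closed substitutions, then $\langle x|\mathcal S\rangle\equiv^{rc}\langle x|\mathcal S'\rangle$.

**Proof:** The argument adapts Milner's up-to technique [Mi90]. In case (a), let $\mathcal S$ and $\mathcal S'$ be the tuples of constants $\vec P$ and $\vec Q$. In case (b), let $\vec P$ and $\vec Q$ consist of the processes $\langle y|\mathcal S\rangle$ and $\langle y|\mathcal S'\rangle$. In both cases all free variables in the terms $\mathcal S_y$ and $\mathcal S'_y$ occur under prefixes, and
$$\vec P\sim\mathcal S[\vec P],\qquad\vec Q\equiv^{rc}\mathcal S[\vec Q],\qquad\vec Q\sim\mathcal S'[\vec Q],\qquad\vec P\equiv^{rc}\mathcal S'[\vec P].$$
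I show that $\Theta(G[\vec P])\equiv\Theta(G[\vec Q])$ for all terms $G$. Applying this to the terms $C[G]$ gives both claims.

Up to $\sim$, a term can be rewritten so that no unguarded free occurrence of a variable lies within a recursion construct, and no new variable becomes unguarded. This follows by structural induction. For $\langle x|\mathcal T\rangle$, rewrite $\mathcal T_x$ and then substitute $\langle y|\mathcal T\rangle$ for the bound variables $y$, which occur only under prefixes.

After this rewriting, $G$ has finitely many unguarded occurrences of free variables. Let $H$ result from replacing each such occurrence of $y$ by $\mathcal S_y$. Making these replacements one at a time gives
$$G[\vec P]\sim H[\vec P]\qquad\text{and}\qquad G[\vec Q]\equiv^{rc}H[\vec Q].$$
All free variables of $H$ are guarded. So, by induction on derivations, each transition of $H[\vec P]$ has the form $H[\vec P]\xrightarrow{\alpha}G'[\vec P]$ with $H[\vec Q]\xrightarrow{\alpha}G'[\vec Q]$, and conversely. In particular $\mathcal I(H[\vec P])=\mathcal I(H[\vec Q])$, so the correspondence survives the application of $\Theta$.

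I now prove by induction on $\varphi\in\Phi$ that $\Theta(G[\vec P])$ and $\Theta(G[\vec Q])$ agree on $\varphi$, for all $G$. The Boolean cases are immediate. By symmetry it remains to assume $\Theta(G[\vec P])\models\varphi=\psi\langle\alpha\rangle\chi$. I use an inner induction on the length of the path $\Rightarrow$ in a witness. The state $\Theta(H[\vec P])$ has a witness of the same length.

- If the length is positive, the first step leads to some $\Theta(G'[\vec P])$ with a shorter witness. So $\Theta(G'[\vec Q])\models\varphi$, and thus $\Theta(H[\vec Q])\models\varphi$.
- If it is zero, $\psi$ holds in $\Theta(H[\vec P])$. Moreover, $\chi$ holds in an $\alpha$-successor $\Theta(G'[\vec P])$, or in $\Theta(H[\vec P])$ itself with $\alpha=\tau$. The outer hypothesis transfers both facts, so again $\Theta(H[\vec Q])\models\varphi$.

Since $\Theta(H[\vec Q])\equiv\Theta(G[\vec Q])$ and $\varphi\in\Phi$, it follows that $\Theta(G[\vec Q])\models\varphi$. □

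Theorems 6 and 9 supply the counterparts of weak bisimilarity and coupled similarity asked for in [vG23], and show them to be the coarsest possible.

## 5 Reactive bisimilarities

Theorem 6(c) does not cover bisimilarities that see divergence. For the two main ones a different untimed environment works.

**Proposition 10** Let $\approx$ be strong bisimilarity or divergence-preserving branching bisimilarity, and let $P,Q$ be untimed. If $\Theta(C[P])\approx\Theta(C[Q])$ for all untimed choice-free contexts, then $\vartheta(P)\approx\vartheta(Q)$. If this holds for all untimed contexts, then $\vartheta(P^+)\approx\vartheta(Q^+)$.

**Proof:** Proceed as for Theorem 6(c), but with a fresh urgent action $g$ and
$$U_X=\sum_{a\in X}a.U+\mathrm t.V+\mathrm t.g.0\,,\qquad V=\delta.U+k.U\,.$$
Write $\vartheta'(p)=\Theta(U\|p)$ and $\vartheta'_X(p)=\Theta(U_X\|p)$. From a locked state $\vartheta'_X(p)$, $\tau$-steps lead to locked states, $V$-states and $g.0$-states, and the last two kinds are stable. A locked state can reach a $\delta$-transition by $\tau$-steps iff it can so reach a $g$-transition. A $V$-state enables $\delta$ but not $g$, and a $g.0$-state enables $g$ but not $\delta$. So states of different kinds are inequivalent.

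Relate two states in the same layer of $\vartheta$ if their primed versions are equivalent. Consider a transition not labelled $\delta$ or $k$, or an infinite $\tau$-path. Its answer in $\vartheta'$ visits only free and locked states, and so is an answer in $\vartheta$.

Now let $\vartheta'_X(p)\approx\vartheta'_X(q)$ with $p$ idle in $X$. The step $\vartheta'_X(p)\xrightarrow{\tau}\Theta(V\|p)$ must be answered by a path $\vartheta'_X(q)\Rightarrow\vartheta'_X(q_1)\xrightarrow{\tau}\Theta(V\|q_1)$ with $\vartheta'_X(p)\approx\vartheta'_X(q_1)$ and $\Theta(V\|p)\approx\Theta(V\|q_1)$. In the strong case its first part is empty. So $q_1$ is idle in $X$, and the two stable $V$-states match each other's $\delta$- and $k$-transitions. This gives the remaining answers in $\vartheta$. □

A *strong reactive bisimulation* [vG23] is a symmetric set of pairs $(p,q)$ and triples $(p,X,q)$ with the following properties. For a pair, all its triples belong to the set, and $\tau$-transitions are matched, leading to pairs. For a triple, transitions labelled in $X$ are matched, leading to pairs, and $\tau$-transitions are matched, leading to triples with the same $X$. If moreover $p$ is idle in $X$, then $(p,q)$ belongs to the set and $\mathrm t$-transitions are matched, leading to triples with the same $X$. The resulting equivalence $\sim_r$ is a congruence for $\mathrm{CCSP_t}$ [vG23, Section 8].

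**Theorem 11** For $\mathrm{CCSP_t}$ processes that use finitely many of the infinitely many visible actions, the following are equivalent:

(i) $P\sim_rQ$;

(ii) $\vartheta(P)\sim\vartheta(Q)$;

(iii) $\Theta(C[P])\sim\Theta(C[Q])$ for all $\mathrm{CCSP_t}$ contexts $C$.

**Proof:** The equivalence of (i) and (ii) is essentially Pohlmann's [Po21]. Let pairs correspond to the free layer and triples to the locked layers. Related locked states agree on $\delta$. So either both are idle and all their $\tau$-steps are time-outs, or neither is and none are. The clauses of the two definitions then coincide.

Given (i), one has $C[P]\sim_rC[Q]$. The triples in which $X$ contains all visible actions yield a strong bisimulation between the closed systems, which proves (iii). Finally, (iii) implies (ii) by the proof of Proposition 10, whose context is finite-state. □

**Example 12** Let $M=\mathrm t.M'$ with $M'=\tau.\mathrm t.b.0+\tau.b.0$, and let $N=\mathrm t.\mathrm t.b.0$. Map the states of $\vartheta$ belonging to $M^+$ to those belonging to $N^+$, map $\vartheta_X(M')$ to $\vartheta_X(\mathrm t.b.0)$, and fix all other reachable states. This is a terminating collapse. Hence $M$ and $N$ are interchangeable in all contexts, for every semantics.

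They are not branching reactive bisimilar in the sense of [RG24, Definition 1]. For $X=\{b\}$, Clause 2d of that definition would relate $M'$ to one of $N$, $\mathrm t.b.0$ and $b.0$, say $N'$. None of these has a $\tau$-transition, so Clause 2a would relate both $b.0$ and $\mathrm t.b.0$ to $N'$. By Clause 2b the first pair forces $N'=b.0$, and the second excludes it. So that equivalence is not fully abstract for any semantics.

## 6 Complexity

In this section the input is a finite LTS with $n$ states, together with two of its states $P$ and $Q$. The set $A$ consists of its urgent visible labels. The *reactive problem* for a relation $\sqsubseteq$ is to decide whether $\vartheta(P)\sqsubseteq\vartheta(Q)$. Deciding $\sqsubseteq^{rc}$ is the special case with inputs $P^+$ and $Q^+$.

The LTS $\vartheta$ has $(2^{|A|}+1)n$ states. For a family $\mathcal X$ of subsets of $A$, let $\vartheta^{\mathcal X}$ be its restriction to the free layer and the layers in $\mathcal X$. All relations considered below are preserved by blocking visible actions, so deleting layers preserves them.

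### 6.1 The bisimilarities are coNP-complete

**Theorem 13** The reactive problem is coNP-hard for every relation between strong and weak bisimilarity. This holds also in the rooted case, and even for acyclic processes with one time-out each. The problem is coNP-complete for strong, branching, divergence-preserving branching and weak bisimilarity.

**Proof:** I reduce from validity of a nonempty formula in disjunctive normal form. View its variables $x$ as actions and its conjunctions $T$ as sets of literals. With three more actions $b,d,e$, put
$$\begin{aligned}
R&=\tau.d.0+\tau.e.0+\tau.\tau.0+\textstyle\sum_x\tau.x.0\\
R_T&=R+\textstyle\sum_{x\in T}\tau.(x.0+b.0)+\sum_{\neg x\in T}\tau.(\tau.0+x.b.0)\\
W&=\textstyle\sum_T\tau.R_T\\
P&=b.0+\mathrm t.(W+\tau.R)\qquad\qquad Q=b.0+\mathrm t.W\,.
\end{aligned}$$
Read a set $X$ as the valuation that makes the variables in $X$ true.

Suppose the formula is valid. In a layer $X$ with $b\in X$ the time-outs are disabled. Otherwise choose a $T$ that is true under $X$. For $x\in T$ one has $x\in X$, so $\vartheta_X(x.0+b.0)\sim\vartheta_X(x.0)$. For $\neg x\in T$ one has $x\notin X$, so $\vartheta_X(\tau.0+x.b.0)\sim\vartheta_X(\tau.0)$. Hence $\vartheta_X(R_T)\sim\vartheta_X(R)$ and $\vartheta_X(W+\tau.R)\sim\vartheta_X(W)$. It follows that $\vartheta(P)\sim\vartheta(Q)$.

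Suppose instead that a set $X$ of variables falsifies every $T$. Then each $\vartheta_X(R_T)$ can eventually perform $b$: after $\delta$ if a positive literal of $T$ is false, and after $x$ if a literal $\neg x$ is. By $\varepsilon_X$ and $\tau$-steps, $\vartheta(P)$ reaches $\vartheta_X(R)$, from which $d$ and $e$ are reachable but $b$ is not. The process $\vartheta(Q)$ reaches no such state in this way. Indeed, $b$ is reachable from $\vartheta_X(Q)$, $\vartheta_X(W)$ and each $\vartheta_X(R_T)$, and no later state reaches both $d$ and $e$. So $\vartheta(P)$ and $\vartheta(Q)$ are not weakly bisimilar.

Both arguments apply unchanged to $P^+$ and $Q^+$.

For the upper bound, let $\approx$ be one of the four bisimilarities. Write $p\approx_{\mathcal X}q$ if $\vartheta(p)\approx\vartheta(q)$ holds in $\vartheta^{\mathcal X}$. Start from $\mathcal X=\emptyset$ and add sets one at a time, as long as some addition strictly refines this equivalence. After fewer than $n$ additions, ${\approx_{\mathcal X\cup\{X\}}}={\approx_{\mathcal X}}$ for every $X$.

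Now relate free states by $\approx_{\mathcal X}$, and relate states of layer $X$ if they are bisimilar in $\vartheta^{\mathcal X\cup\{X\}}$. A transition or infinite $\tau$-path involves at most the free layer and one layer $X$. Its answer in $\vartheta^{\mathcal X\cup\{X\}}$ pairs only states from equal layers, because visible labels determine the layer. On such pairs the new relation agrees with bisimilarity in $\vartheta^{\mathcal X\cup\{X\}}$. So it is a bisimulation on $\vartheta$.

Consequently, $\vartheta(P)\not\approx\vartheta(Q)$ iff $P\not\approx_{\mathcal X}Q$ for some family of fewer than $n$ sets. Such a family can be guessed, and the four bisimilarities can be checked on $\vartheta^{\mathcal X}$ in polynomial time. □

In particular, strong reactive bisimilarity is coNP-complete. Unless P = NP, Pohlmann's exponential reduction to strong bisimilarity cannot be replaced by a polynomial one.

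### 6.2 Coupled similarity is decidable in polynomial time

Write $p\to_Xp'$ for $\vartheta_X(p)\xrightarrow{\tau}\vartheta_X(p')$, and $\Rightarrow_X$ for its reflexive and transitive closure. A *bottom component* of $\to_X$ is a strongly connected component that no edge leaves.

For a set $B$ of states, let $\mathrm{en}(B)=A\cap\bigcup_{p\in B}\mathcal I(p)$, and let $B_{\rm st}$ be the set of its stable states. Let $\mathcal J$ consist of $\emptyset$, the sets $\mathrm{en}(\{p\})$ for all states $p$, and the sets $\mathrm{en}(B)$ and $\mathrm{en}(B_{\rm st})$ for the bottom components $B$ of $\to_\emptyset$. Put
$$\mathcal X=\{A\setminus(J\cup J')\mid J,J'\in\mathcal J\}.$$
This family has $O(n^2)$ members and is computable in polynomial time.

**Theorem 14** For weak similarity and for coupled similarity, $\vartheta(P)\sqsubseteq\vartheta(Q)$ holds in $\vartheta$ iff it holds in $\vartheta^{\mathcal X}$. Hence both reactive problems are in P.

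**Proof:** Both preorders can be computed on $\vartheta^{\mathcal X}$ in polynomial time, as greatest fixed points. Only "if" needs an argument.

Write $p\le q$ if $\vartheta(p)\sqsubseteq\vartheta(q)$ in $\vartheta^{\mathcal X}$. For $Y\in\mathcal X$, write $p\le_Yq$ if $\vartheta_Y(p)\sqsubseteq\vartheta_Y(q)$ there. I use three facts.

- **(1)** If $p\Rightarrow_Yp'$ then $p'\le_Yp$, since the converse of $\Rightarrow$ is a coupled simulation.
- **(2)** If $p\le q$ then $p\le_Yq$. The answer to $\varepsilon_Y$ gives $q\Rightarrow_Yq'$ with $p\le_Yq'$, and (1) applies.
- **(3)** If $X\subseteq Y$, each state idle in $Y$ is idle in $X$. So each transition from layer $Y$ that is not labelled in $Y\setminus X$ is also present in layer $X$.

Let $X\subseteq A$ be arbitrary. Call a pair $(p,q)$ *$X$-good* if some $J\in\mathcal J$ is disjoint from $X$, and $p\le_Yq$ for all $Y\in\mathcal X$ disjoint from $J$.

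*Claim 1:* The relation $\le$ on the free layer, together with the $X$-good pairs on each layer $X$, is a weak simulation on $\vartheta$.

*Proof of Claim 1:* For $p\le q$, a transition $\varepsilon_X$ is answered by $\varepsilon_X$. The resulting pair is good by (2), with $J=\emptyset$. The other transitions from the free layer are answered as in $\vartheta^{\mathcal X}$.

Let $(p,q)$ be $X$-good with witness $J$.

- If $p\xrightarrow{\tau}p'$, then $(p',q)$ is good by (1).
- A transition labelled $a\in X$ has an answer in layer $A\setminus J\supseteq X$. By (3) this is an answer in layer $X$.
- All other transitions require $p$ to be idle in $X$. Put $J'=\mathrm{en}(\{p\})$ and $Y=A\setminus(J\cup J')$. Then $X\subseteq Y$ and $p$ is idle in $Y$. So transitions labelled in $L\cup\{\delta\}$ are answered as in layer $Y$.

  In particular, the answer to $\delta$ gives a stable $q_1$ with $q\Rightarrow_Xq_1$ and $p\le q_1$. This also answers any time-out $p\xrightarrow{\mathrm t}p'$. Namely, if $Z\in\mathcal X$ is disjoint from $J'$, then $p\to_Zp'$, so $p'\le_Zp\le_Zq_1$ by (1) and (2). Thus $(p',q_1)$ is $X$-good with witness $J'$.

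Claim 1 settles weak similarity. From now on $\sqsubseteq$ is coupled similarity.

For $X\subseteq Y\in\mathcal X$, call $p$ *$(X,Y)$-robust* if every $p'$ with $p\Rightarrow_Yp'$ that is idle in $X$ is also idle in $Y$. Then each transition of $\vartheta_X(p)$ is present in layer $Y$, and robustness is inherited along $\to_Y$.

Call $(p,q)$ *$X$-tight* if, for some such $Y$, there is a $q'$ with $q\Rightarrow_Xq'$ and $p\le_Yq'$, where $p$ and $q'$ are $(X,Y)$-robust. Add the $X$-tight pairs to the relation of Claim 1. They satisfy the simulation and coupling conditions: take the answers of $q'$ in layer $Y$ and apply (3). Pairs in the free layer are coupled as in $\vartheta^{\mathcal X}$. The following claim supplies the coupling for good pairs, and so finishes the proof.

*Claim 2:* If $(p,q)$ is $X$-good, then $q\Rightarrow_Xq_2$ for some $q_2$ such that $(q_2,p)$ is $X$-tight.

*Proof of Claim 2:* Choose $p\Rightarrow_Xp_1$ with $p_1$ in a bottom component $B$ of $\to_X$. By Claim 1 there is a $q_1$ with $q\Rightarrow_Xq_1$ such that $(p_1,q_1)$ is $X$-good, say with witness $J$.

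A stable state that is not idle in $X$ has no $\to_X$-steps, and so forms a component by itself. There are three cases.

(i) $B$ contains a state that is idle in $X$. Then all its stable states are idle in $X$, so $B$ is a bottom component of $\to_\emptyset$. Take $J'=\mathrm{en}(B_{\rm st})$.

(ii) $B$ contains no such state, and $\mathrm{en}(B)$ meets $X$. Take $J'=\emptyset$.

(iii) Neither holds. Then $B$ has no stable state, so it is a bottom component of $\to_\emptyset$. Take $J'=\mathrm{en}(B)$.

In each case $J'\in\mathcal J$ is disjoint from $X$, so $X\subseteq Y:=A\setminus(J\cup J')\in\mathcal X$. The states of $B$ that are idle in $X$ are idle in $Y$. Hence $B$ is a bottom component of $\to_Y$, and $p_1$ is $(X,Y)$-robust.

As $p_1\le_Yq_1$, coupling gives $q_1\Rightarrow_Yq_2\le_Yp_1$. By (1), I may take $q_2$ in a bottom component $B'$ of $\to_Y$. Coupling once more gives $p_2\le_Yq_2$ for some $p_2\in B$, and hence $p_1\le_Yq_2$ by (1). So in layer $Y$ the components $B$ and $B'$ enable the same visible labels.

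Suppose $q_2$ is not $(X,Y)$-robust. Then $B'$ contains a state that is idle in $X$ but not in $Y$, and it consists of that state alone. The visible labels it enables in layer $Y$ form a nonempty subset of $Y\setminus X$. But $B$ enables $\delta$ in case (i), an action of $X$ in case (ii), and no visible label in case (iii). This is a contradiction.

So $q_2$ is robust. Since $p\Rightarrow_Xp_1$ and $q_2\le_Yp_1$, the pair $(q_2,p)$ is $X$-tight. Finally, $q\Rightarrow_Xq_2$ by (3). □

## 7 Probabilistic and stochastic processes

### 7.1 Probabilistic processes

Let transitions lead to finitely supported distributions over states, as in [SL95]. The operators, as well as $\Theta$, $\vartheta$ and $\otimes$, act pointwise on target distributions, and synchronisation takes products. In Definition 2, require that inert transitions have a single target state, and read $f(s')$ as the image of the target distribution. Weak probabilistic bisimilarity is then an example of a divergence-blind semantics.

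**Theorem 15** Theorem 6 holds for probabilistic processes.

**Proof:** A move of a context now leads to a distribution over terms. Whether it discards the hole depends only on the summands chosen in its derivation, and not on the random outcome. So instructions, $X_C$ and calmness are defined as before, and Lemma 2 holds with distributions as targets. In Proposition 7, apply $(\cdot)^0$ and $(\cdot)^\sharp$ pointwise. The correspondence of non-inert transitions established there then preserves target distributions. The inert transitions are those of (ii) and (iv), and those between $U_X$ and $V_X$, and each has a single target. The remainder of Section 3 is unchanged. □

### 7.2 Interactive Markov chains

An *interactive Markov chain* (IMC) [He02] has transitions labelled by urgent actions, and exponentially distributed delays in place of time-outs. The delays are given by rates $\rho(p,p')\ge0$, of which finitely many are nonzero for each $p$. For a set $B$ of states, $\rho(p,B)$ is the total rate from $p$ into $B$.

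Contexts are built with $\|_S$ and $\tau_I$. The delays of parallel components interleave, and rates to the same state add up. The operator $\Theta$ removes the rates from every state that has an action transition. In Definition 5, $\vartheta_X(p)$ has rate $\rho(p,p')$ to $\vartheta_X(p')$ if $p$ is idle in $X$, and there are no other rates.

*Weak bisimilarity* $\approx$ [He02, HK10] is the largest equivalence that is a weak bisimulation on the action transitions and satisfies the following. If $p\approx q$ and $p$ is stable, then $q\Rightarrow q'$ for a stable $q'\approx p$ with $\rho(p,B)=\rho(q',B)$ for all classes $B$. It is decidable in polynomial time [He02]. Equivalent stable states enable the same actions.

**Theorem 16** For IMCs, $\Theta(C[P])\approx\Theta(C[Q])$ for all contexts $C$ iff $\vartheta(P)\approx\vartheta(Q)$. This congruence is strictly coarser than $\approx$. On finite IMCs with rational rates it is coNP-complete.

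**Proof:** First, $\vartheta(p)\approx\vartheta(q)$ implies $\vartheta_X(p)\approx\vartheta_X(q)$. By the answers to $\varepsilon_X$, each state in the class of either locked state can reach the class of the other by $\tau$-steps. Merging these two classes therefore yields an equivalence that still satisfies the defining conditions of $\approx$.

"If": Let $\vartheta_C$ be $\vartheta_{X_C}$ if $C$ is calm, and $\vartheta$ otherwise. Regard a state $\Theta(C[p])$ as a pair $(C,p)$, and relate $(C,p)$ to $(C,q)$ if $\vartheta_C(p)\approx\vartheta_C(q)$. This is an equivalence. By the first paragraph,
$$\vartheta(p)\approx\vartheta(q)\ \text{ implies that } (C',p) \text{ and } (C',q) \text{ are related, for all } C'.\tag{$*$}$$
A $\tau$-transition of $p$ is answered as in $\vartheta_C$. So is an $a$-move, using $(*)$. An own action of $C$ occurs only if $\vartheta_C=\vartheta$, and is answered by itself, again using $(*)$.

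Let $(C,p)$ be stable and related to $(C,q)$. Then $p$ is stable. So $q\Rightarrow q'$ for a stable $q'$ such that $\vartheta_C(p)$ and $\vartheta_C(q')$ are equivalent and have the same rates into all classes. Hence $(C,p)$ and $(C,q')$ enable the same actions, and $(C,q')$ is stable.

If they enable some action, neither has any rates. Otherwise $C$ is calm, and $p$ and $q'$ are idle in $X_C$. Their $\delta$-transitions give $\vartheta(p)\approx\vartheta(q')$, so by $(*)$ the delays of $C$ contribute equally to each class. The delays of $p$ and $q'$ do so by the choice of $q'$. Thus the relation is contained in $\approx$, and $(*)$ gives the claim.

"Only if": Take $U$ as in Section 3. Let $U_X$ have an $a$-transition to $U$ for each $a\in X$, and rate $1$ to $U$. Then $\Theta(U\|_AP)$ is $\vartheta'(P)$, where $\vartheta'$ is $\vartheta$ with each $\delta$-transition replaced by rate $1$. Free and locked states of $\vartheta'$ are inequivalent, because of $\varepsilon_\emptyset$.

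Relate states in the same layer of $\vartheta$ if their primed versions are equivalent. All conditions are inherited, except that for $\delta$. So let $p$ be idle in $X$ and $\vartheta'_X(p)\approx\vartheta'_X(q)$. Then $q\Rightarrow q'$ for some $q'$ such that $\vartheta'_X(q')$ has rate $1$ into the class of $\vartheta'(p)$. This forces $q'$ to be idle in $X$, with $\vartheta'(q')\approx\vartheta'(p)$, which answers $\delta$.

If $P\approx Q$ then $\vartheta(P)\approx\vartheta(Q)$, by relating equivalent states within each layer. The converse fails for $a.0+\lambda.(\tau.0+a.0)$ and $a.0+\lambda.\tau.0$, where $\lambda$ is a rate. These are not weakly bisimilar, but their delays occur only in layers with $a\notin X$, where the targets are strongly bisimilar.

For hardness, replace $\mathrm t$ by rate $1$ in the proof of Theorem 13. The argument for valid formulas is unchanged. Conversely, $\vartheta(P)\approx\vartheta(Q)$ forces $\vartheta_X(W+\tau.R)\approx\vartheta_X(W)$ whenever $b\notin X$, and this fails for a falsifying $X$ as before. The upper bound of Theorem 13 also carries over, since the condition on rates concerns one layer at a time. □

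This does not conflict with the characterisation of weak bisimilarity on Markov automata as a reduction barbed congruence by Deng & Hennessy [DH13]. That notion allows a new context to be applied after every step, including immediately after a delay. Here the context is chosen once, as happens when a system is assembled from components.

## 8 Concluding remarks

The extension of a semantics to time-outs need not be designed separately for each semantics. Full abstraction determines it, and Theorem 6 says what it is. Any logic or decision procedure for the original semantics applies to the extension through $\vartheta$. For bisimilarities the exponential size of $\vartheta$ reflects coNP-hardness, whereas for coupled similarity quadratically many layers suffice.

Several questions remain open. I have not given axiomatisations of the new congruences, and Theorem 9 does not cover unguarded recursion. I do not know whether Theorem 6(c) holds for every semantics that sees divergence. Finally, Theorem 16 should have an analogue for the distribution-based weak bisimilarity of Markov automata, which I have not proved.
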